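\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Res}{Res}
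\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\kb}{\bar{k}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\Xb}{\overline{\mathscr{X}}}
\newcommand{\Yb}{\overline{\mathscr{Y}}}
\newcommand{\Vb}{\overline{\mathscr{V}}}
\newcommand{\Ub}{\overline{U}}
\newcommand{\Shab}{\overline{\Sha}}
\newcommand{\Selb}{\overline{\mathrm{Sel}}}
\newcommand{\frT}{\mathfrak{T}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\sep}{\mathrm{sep}}
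\newcommand{\tor}{\mathrm{tor}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\fppf}{\mathrm{fppf}}
\newcommand{\ran}{r_{\mathrm{an}}}
\newcommand{\ralg}{r_{\mathrm{alg}}}

\begin{document}

\title[Tate--Shafarevich groups and the BSD formula]{Tate--Shafarevich groups and the BSD formula over finitely generated fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G40 (Primary) 11G10, 14F22, 14G10 (Secondary)}
\keywords{Birch--Swinnerton-Dyer conjecture, Tate--Shafarevich groups, Brauer groups, flat cohomology, function fields of several variables}

\begin{abstract}
Let $A$ be an abelian variety over a finitely generated field $K$ of characteristic $p>0$. Ertl, Keller and Qin showed that the BSD rank conjecture holds for $A/K$ exactly when the Tate--Shafarevich group has finite exponent. We prove that it holds exactly when this group is finite, $p$-primary part included, and that it then implies an exact formula for the leading coefficient of the $L$-function. Nothing is assumed about the transcendence degree of $K$, the reduction of $A$, or resolution of singularities. We also prove the $\ell$-parity conjecture for every prime $\ell$, and show that any normal projective model of $K$ computes the Tate--Shafarevich group up to finite index.
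\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{The rank conjecture and its obstruction}

Let $K$ be a finitely generated field of characteristic $p>0$ and transcendence degree $m\geqslant1$, with field of constants $k=\mathbb F_q$. Let $A\neq0$ be an abelian variety over $K$. Spread it out to an abelian scheme $\sA$ over a smooth $k$-variety $U$ with function field $K$, and put
$$
\Phi_1(s)=\prod_{y\in|U|}\det\big(1-q_y^{-s}\mathrm{Frob}_y^{-1}\mid\H^1(\sA_{\bar y},\bbQ_\ell)\big)^{-1}\qquad(\ell\neq p),
$$
where $q_y=|k(y)|$ and $\mathrm{Frob}_y$ is the arithmetic Frobenius. This is a rational function of $t=q^{m-s}$. Write $\ralg=\rk A(K)$ and $\ran=\ord_{s=m}\Phi_1(s)$. Tate \cite{Tate65} extended the conjecture of Birch and Swinnerton-Dyer as follows.

\begin{conjecture*}[B+S-D]
One has $\ralg=\ran$.
\end{conjecture*}

Ertl, Keller and Qin \cite{EKQ} attach to $A/K$ the group
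$$
\Sha(A/K)=\ker\Big(\H^1(K,A)\longrightarrow\prod_v\H^1(K_v^{\sh},A)\Big),
$$
where $v$ ranges over all discrete valuations of $K$ and $K_v^{\sh}$ is the strict Henselisation. If $v$ ranges only over the points of codimension one of a normal model $S$ of $K$, one obtains a larger group $\Sha_S(A)$. Their main theorem \cite[Thm.~A]{EKQ} says that $\ralg\leqslant\ran$, and that equality is equivalent to each of three conditions: $\Sha(A/K)(\ell)$ is finite for some $\ell\neq p$; $\Sha(A/K)(p)$ has finite exponent; $\Sha(A/K)$ has finite exponent.

For $m=1$ more is known. By Kato and Trihan \cite{KT}, the rank conjecture makes $\Sha(A/K)$ finite and implies the formula for the leading coefficient. For $m\geqslant2$, the paper \cite{EKQ} leaves the finiteness of the $p$-primary part open, and it raises the problem of formulating a leading coefficient formula. We settle the first point, and we formulate and prove such a formula.

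The leading coefficient of $\Phi_1$ changes when a closed point is removed from $U$, so it is not an invariant of $A/K$. The zeros and poles with $|t|\leqslant1$ are invariants. We therefore let $L(A/K,s)$ be the rational function of $t$ with constant term $1$ whose divisor on $\mathbb C^\times$ is stable under $t\mapsto1/t$ and agrees with that of $\Phi_1$ on $|t|\leqslant1$. For $m=1$ this is the Hasse--Weil $L$-function. In general (Proposition~\ref{prop:L})
\begin{equation}\label{eq:L}\tag{$\ast$}
L(A/K,s)=\frac{P(t)}{P_B(t)P_B(t/q)},\qquad P(t)=\prod_i(1-a_it),\qquad P_B(t)=\prod_j(1-\omega_jt).
\end{equation}
Here $P$ records the zeros of $\Phi_1$ on the line $\Re(s)=m$, and the $\omega_j$ are the Frobenius eigenvalues of the $K/k$-trace $B$ of $A$.

\subsection*{Main Theorems}

\subsubsection*{Finiteness and the BSD rank conjecture}
From now on the prime $\ell$ may equal $p$ unless we say otherwise.

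\begin{theorem*}[A]
The group $\Sha(A/K)[n]$ is finite for every $n\geqslant1$. For every prime $\ell$, the corank $\rho_\ell$ of $\Sha(A/K)(\ell)$ satisfies
$$
\ralg+\rho_\ell\leqslant\ran,\qquad\ralg+\rho_\ell\equiv\ran\pmod2.
$$
The following statements are equivalent.
\begin{itemize}
\item[(1)] $\Sha(A/K)(\ell)$ is finite for some prime $\ell$.
\item[(2)] $\Sha(A/K)$ is finite.
\item[(3)] Conjecture B+S-D holds for $A/K$.
\end{itemize}
\end{theorem*}

\begin{remark*}
That (3) makes the prime-to-$p$ part finite is due to \cite{EKQ} and Qin \cite{Qin}. For an abelian scheme over a smooth projective base, the finiteness of the $p$-torsion follows from a theorem of Keller \cite{Kel22}. For general $A$ and $m\geqslant2$, the results at $p$ in \cite{EKQ}, and those of Li and Qin \cite{LQ} on Brauer groups, control only exponents. The congruence is due to Trihan and Yasuda \cite{TY} when $m=1$. The finiteness theorems of Sa\"idi--Tamagawa \cite{ST} and Zhang \cite{Zh} concern a different group, defined with completions in place of strict Henselisations.
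\end{remark*}

\subsubsection*{The geometric Tate--Shafarevich group}
Put $K'=K\kb$ and $\Shab=\Sha(A/K')$. Let $\Gamma=\mathrm{Gal}(\kb/k)$, with arithmetic Frobenius $\gamma$. The group $\Shab[p]$ can be infinite. Both Theorem~A and the BSD formula rest on the following description of $\Shab$.

\begin{theorem*}[B]
\begin{itemize}
\item[(1)] There is a polynomial $Q\in\bbQ[t]$ with
$$P(t)=Q(t)\det(1-t\gamma\mid A(K')\otimes\bbQ).$$
For $\ell\neq p$, the eigenvalues of $\gamma$ on $V_\ell\Shab$ are the reciprocal roots of $Q$. On $V_p\Shab$ they are those reciprocal roots which are $p$-adic units. Both statements respect multiplicities.
\item[(2)] Up to finite $\Gamma$-modules, $\Shab/\Shab_\dv$ is the group of $\kb$-points of a connected commutative unipotent algebraic group over $k$.
\end{itemize}
\end{theorem*}

Let $u$ be the dimension of this unipotent group. Define integers $\sigma$ and $\chi(A)$ by
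$$
q^{\sigma}=\prod_i\max(1,|a_i|_p),\qquad\chi(A)=\dim B-u-\sigma.
$$

\begin{remark*}
For $m=1$, an algebraic structure on $\Shab$ was constructed by Suzuki \cite{Suz}, and its dimension is studied in \cite{LLSTT}. The shape of $\chi(A)$ goes back to Milne \cite{Mil75,Mil86}.
\end{remark*}

\subsubsection*{The BSD formula}
Fix a normal projective model $S$ of $K$ and a very ample line bundle $\sL$ on $S$. Weighting each prime divisor by its degree defines heights on $K$, and so a N\'eron--Tate pairing $A(K)\times A^t(K)\to\bbQ$, where $A^t$ is the dual of $A$. We include no factor $\log q$. Let $\Reg_\sL(A/K)$ be the absolute value of its determinant on bases modulo torsion. Let $A^t(K)^0$ be the group of points that reduce into the identity component of the N\'eron model along every prime divisor of $S$, and define $A^t(K')^0$ in the same way.

Let $\Selb$ be the Selmer group of $A/K'$, an extension of $\Shab$ by $A(K')\otimes\QZ$. Let $M$ be the finitely generated group $A^t(K')^0/A^t(K')_\dv$. In Section~\ref{sec:rank} we extend the height pairing to a homomorphism $\lambda\colon\Selb\to\Hom(M,\QZ)$ of $\Gamma$-modules. It induces a map $\lambda_\Gamma$ on coinvariants, and we put
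$$
\delta_\sL(A/K)=|\ker\lambda_\Gamma|\big/|\coker\lambda_\Gamma|.
$$

\begin{theorem*}[C]
Assume the equivalent conditions of Theorem~A, and let $r=\ralg$. Then $\lambda_\Gamma$ has finite kernel and cokernel, and
$$
\lim_{s\to m}\frac{L(A/K,s)}{(1-q^{m-s})^r}
=q^{\chi(A)}\cdot\frac{|\Sha(A/K)|\cdot\Reg_\sL(A/K)}{|A(K)_\tor|\cdot|A^t(K)_\tor|}\cdot\frac{[A^t(K):A^t(K)^0]}{\delta_\sL(A/K)}.
$$
Let $k_n/k$ be the extension of degree $n$. The integer $\chi(A)$ does not change when $K$ is replaced by $Kk_n$. There is a periodic function of $n$ which equals $\delta_\sL(A/Kk_n)$ whenever Conjecture B+S-D holds over $Kk_n$.
\end{theorem*}

\begin{remark*}
For $m\geqslant2$ the closest earlier result is Keller's \cite{Kel19}. For abelian schemes over smooth projective bases he proves a formula up to a power of $p$, and he obtains the $p$-part for certain constant abelian schemes. His $L$-function has the same numerator $P$. The factor $\delta_\sL$ takes over the role of his hard Lefschetz defect and of his term $|\H^2(\overline S,T_\ell\sA)^\Gamma|$. Some such factor is unavoidable, because replacing $\sL$ by $\sL^{\otimes d}$ multiplies the regulator by $d^{(m-1)r}$.

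For $m=1$, the product $|\Sha(A/K)|\cdot[A^t(K):A^t(K)^0]$ is the order of the classical Tate--Shafarevich group times the Tamagawa numbers (see \cite{GS}). So \cite{KT} gives $q^{\chi(A)}/\delta_\sL=q^{\chi(S,\mathrm{Lie}\,\sN)}$, with $\sN$ the N\'eron model. If the rank conjecture holds over all $Kk_n$, periodicity then forces $\delta_\sL=1$ and $\chi(A)=\chi(S,\mathrm{Lie}\,\sN)$. For $m\geqslant2$ we have no expression for $\chi(A)$ in coherent cohomology, and none for $\delta_\sL$ as a product of local terms.
\end{remark*}

\subsubsection*{Dependence on the model}

\begin{theorem*}[D]
For every normal projective model $S$ of $K$, the group $\Sha(A/K)$ has finite index in $\Sha_S(A)$. There is a model $S_0$ such that the two groups are equal whenever $S$ dominates $S_0$. In particular, Theorem~A also holds with $\Sha_S(A)$ in place of $\Sha(A/K)$.
\end{theorem*}

\begin{remark*}
In \cite[\S3]{EKQ} it is shown that the quotient has finite exponent for a suitably chosen model.
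\end{remark*}

\subsection*{Unconditional cases}
We do not prove Conjecture B+S-D itself, which remains open. Wherever it is known, Theorems A and C now give finiteness and the formula.

\begin{corollary*}[E]
Suppose that $\Phi_1(m)\neq0$, or that $A$ is isogenous over $\overline K$ to an abelian variety defined over $\kb$. Then $\Sha(A/K)$ is finite and the formula of Theorem~C holds.
\end{corollary*}

\subsection*{Outline of proofs}
Section~\ref{sec:brauer} collects facts on Brauer classes. In Section~\ref{sec:div} we identify $V_\ell\Shab$ with an eigenspace in the Brauer group of a Galois alteration of $A^t$, cut out by the involution $[-1]$. This gives Theorem~B(1). The use of alterations and of restriction to curves follows \cite{EKQ}, and the latter device comes from \cite{CTS13}.

Such comparisons ignore groups of finite exponent, which are the main difficulty here. In Section~\ref{sec:unip} we embed $A$ in the Weil restriction of a Jacobian that has a good model. A subgroup of finite index in $\Shab[p^r]$ is then controlled by the algebraic group $\H^2_\fppf(\Xb,\mu_{p^r})$ of this model. An ultrapower argument with N\'eron's smoothening shows that each local condition is Zariski closed. This gives Theorem~B(2).

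Sections~\ref{sec:rank} and~\ref{sec:formula} deduce Theorems A and C by Galois descent, along the lines of Tate \cite{TateB}, Milne \cite{Mil75} and Schneider \cite{Sch}. Section~\ref{sec:models} proves Theorem~D by bounding Swan conductors along exceptional divisors. The proofs do not use the theorems of \cite{EKQ}.

\subsection*{Notation and Terminology}

\subsubsection*{Schemes}
Cohomology is \'etale unless marked $\fppf$. For a $k$-scheme $Y$ we write $\overline Y=Y\times_k\kb$. We often use purity: a Brauer class of the function field of a smooth variety extends to the variety if it extends to all local rings of codimension one \cite[\S3.7]{CTS21}.

\subsubsection*{Valuations}
Let $w$ be a discrete valuation of a field $F$. A class in $\H^1(F,A)$ is \emph{trivial at $w$} if it dies over $F_w^\sh$. A class coming from a subfield $F_0$ is trivial at $w$ if $w|_{F_0}$ is the trivial valuation, or if the class is trivial at $w|_{F_0}$. The fields $K$ and $K'$ have the same strict Henselisations, so $\Sha(A/K)$ is the preimage of $\Shab$ in $\H^1(K,A)$.

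A class in $\Br(F)$ is \emph{tame at $w$} if it dies over $F_w^\sh$. It then has a residue in $\H^1(k(w),\QZ)$, which vanishes if and only if the class lies in $\Br(\sO_w)$.

\subsubsection*{Abelian groups}
We write $N[n]$, $N(\ell)$ and $N_\dv$ for the $n$-torsion, the $\ell$-primary torsion and the largest divisible subgroup of $N$. The functor $V_\ell N=\Hom(\bbQ_\ell/\bbZ_\ell,N)\otimes\bbQ$ is left exact. If $N$ is torsion, $N_\dv$ is the image of $\bigoplus_\ell V_\ell N\to N$. By the Lang--N\'eron theorem \cite{Con}, $A(K')_\dv=B(\kb)$ and $A(K')/B(\kb)$ is finitely generated.

\subsubsection*{Galois modules}
Let $\Gamma_n\subset\Gamma$ be the subgroup of index $n$. A discrete $\Gamma$-module $N$ \emph{has dimension $u$} if, modulo the Serre subcategory of finite $\Gamma$-modules, it is isomorphic to $\mathbf U(\kb)$ for a connected commutative unipotent $k$-group $\mathbf U$ of dimension $u$. By Lang's theorem, the coinvariants $N_{\Gamma_n}$ then have bounded order, and
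\begin{equation}\label{eq:herbrand}\tag{$\ast\ast$}
|N^{\Gamma_n}|=q^{nu}\,|N_{\Gamma_n}|.
\end{equation}

\section{Brauer classes attached to torsors}\label{sec:brauer}

This section contains the local tools. The main one is Proposition~\ref{prop:tame}, which confines the residues of tame $p$-primary classes to finite groups.

\subsection{The pairing with the dual abelian variety}
Let $V$ be a regular $K$-scheme. A point $y\in A^t(V)$ is an extension of $A_V$ by $\Gm$. Its boundary map sends $x\in\H^1(V,A)$ to a class $\langle x,y\rangle\in\Br(V)$. This pairing is bilinear and compatible with pull-back.

Suppose that $V$ is smooth, projective and geometrically connected over a field $F\supset K$, and that $x\in\H^1(F,A)$. Then $\langle x,y\rangle$ dies over $F^\sep$. With the appropriate sign convention, the Hochschild--Serre spectral sequence sends
\begin{equation}\label{eq:HS}
\langle x,y\rangle\longmapsto y^*x\in\H^1(F,\Pic(V_{F^\sep})),
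\end{equation}
where $y^*\colon A=\Pic^0_{A^t}\to\Pic_V$.

\begin{lemma}\label{lem:local}
Let $w$ be a discrete valuation of a field $F\supset K$, and let $c$ be the order of the component group of $A^t_F$ at $w$. Let $x\in\H^1(F,A)$ be trivial at $w$, and let $y\in A^t(F)$. Then $\langle x,y\rangle$ is tame at $w$, and $c\langle x,y\rangle\in\Br(\sO_w)$.
\end{lemma}

\begin{proof}
Tameness is clear. Let $\sN$ and $\sN^t$ be the N\'eron models over $\sO_w$. As an \'etale sheaf, $\sN$ is the direct image of $A_F$, so $x$ comes from $\H^1(\sO_w,\sN)$. The Poincar\'e biextension extends to $\sN\times\sN^{t,0}$ \cite[VIII.7.1]{SGA7}. Hence $cy\in\sN^{t,0}(\sO_w)$ defines an extension of $\sN$ by $\Gm$. Its boundary map sends $x$ to a class in $\Br(\sO_w)$ extending $\langle x,cy\rangle$.
\end{proof}

\begin{lemma}\label{lem:artin}
Let $R\supset\kb$ be a complete discrete valuation ring with separably closed residue field, and $C$ a smooth projective curve over its fraction field. For every $\kb$-morphism from $C$ to a projective $\kb$-scheme $Y$, the map $\Br(Y)\to\Br(C)$ is zero.
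\end{lemma}

\begin{proof}
Take a projective $R$-model of $C$, take the closure of the graph in its product with $Y$, and resolve this excellent surface. The map then factors through the Brauer group of a regular proper flat $R$-curve. That group is zero by Artin's theorem \cite[Cor.~3.2]{Gro}.
\end{proof}

\begin{lemma}\label{lem:curve}
Let $X\subset A^t_F$ be a smooth curve which is a complete intersection of very ample divisors (so $X=A^t_F$ if $\dim A=1$). Then $X$ is geometrically connected, and $A_F\to\Jac(X)$ is a closed immersion.
\end{lemma}

\begin{proof}
We may assume $F$ algebraically closed. On an abelian variety, the inverse of an ample line bundle has cohomology only in the top degree. So the Koszul complex shows that for $\mathscr M\in\Pic^0(A^t)$ the map $\H^i(A^t,\mathscr M)\to\H^i(X,\mathscr M)$ is bijective for $i=0$ and injective for $i=1$. For $\mathscr M=\sO$ this gives connectedness, and injectivity on Lie algebras. If $\mathscr M|_X$ is trivial, then $\mathscr M$ has a non-zero section and is trivial.
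\end{proof}

\subsection{Residues of tame classes}
The following computation uses the description of $p$-torsion Brauer classes by differential forms, as in \cite{Kato}.

\begin{lemma}\label{lem:series}
Let $R=\kb[[t_1,\dots,t_d]]$ and $\Lambda=R[1/t_1\cdots t_d]$. If $\beta\in\Br(\Lambda)(p)$ is tame along each divisor $t_i=0$, then $\beta=0$.
\end{lemma}

\begin{proof}
We may assume $p\beta=0$. Let $\Lambda'$ be a regular ring with a $p$-basis of units $t_1,\dots,t_d$. Define $\varphi(\sum f_i\,dt_i/t_i)=\sum f_i^p\,dt_i/t_i$ on $\Omega^1_{\Lambda'}$. The exact sequence of \'etale sheaves
$$
0\longrightarrow\Gm/p\longrightarrow\Omega^1\xrightarrow{\ \varphi-1\ }\Omega^1/d\sO\longrightarrow0
$$
gives a functorial surjection $\Omega^1_{\Lambda'}/(d\Lambda'+(\varphi-1)\Omega^1_{\Lambda'})\to\Br(\Lambda')[p]$, which is bijective if $\Lambda'$ is a field.

Represent $\beta$ by $\omega=\sum_{a\in\bbZ^d}t^a\omega_a$, where $\omega_a\in\kb^d$ is the vector of coefficients of the $dt_i/t_i$. Since $f\mapsto f^p-f$ is surjective on $R$, we may discard the terms with $a\in\mathbb N^d$. Each remaining exponent has a negative coordinate, and the coordinates are bounded below. So $\omega$ is a finite sum $\sum_j\varphi^j\omega^{(j)}$, where no exponent of $\omega^{(j)}$ lies in $p\bbZ^d$. Replace $\omega$ by $\sum_j\omega^{(j)}$. Now every exponent of $\omega$ lies outside $\mathbb N^d\cup p\bbZ^d$.

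Fix such an exponent $a$, say with $a_1<0$. Embed $\Lambda$ in $E=\kappa((t_1))$, where $\kappa=\kb((t_d))\cdots((t_2))$. For $\eta\in\Omega^1_E$ put
$$
\theta_a(\eta)=\sum_{j\geqslant0}(\eta_{p^ja})^{1/p^j}\in\kb^d/\kb a,
$$
with roots taken coordinatewise. The sum is finite because $a_1<0$. The additive map $\theta_a$ kills $dE$, since $(df)_b=f_b\,b$. It kills $(\varphi-1)\Omega^1_E$, since the sum telescopes and $a\notin p\bbZ^d$. So it is a function on $\Br(E)[p]$.

The tame part of $\Br(E)$ is $\Br(\kappa)\oplus\big(\H^1(\kappa,\QZ)\cup t_1\big)$. Hence $\beta_E$ is represented by a form with coefficients in $\kappa$, on which $\theta_a$ vanishes. Therefore $\theta_a(\omega)=0$, which means that $\omega_a=c_aa$ for some $c_a\in\kb$. It follows that $\omega=d(\sum c_at^a)$, so $\beta=0$.
\end{proof}

\begin{proposition}\label{prop:tame}
Let $Y$ be smooth over $\kb$, and let $Z=\bigcup Z_i$ be a strict normal crossings divisor. Let $\beta\in\Br(Y\smallsetminus Z)[p^r]$ be tame along every $Z_i$. Then its residue along $Z_i$ lies in $\H^1(Z_i,\bbZ/p^r)$. If $Y$ is projective, $\Br(Y)[p^r]$ has finite index in the group of all such $\beta$.
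\end{proposition}

\begin{proof}
Let $z\in Z_i$ be a closed point, and choose parameters at $z$ which include equations of the branches of $Z$. By Lemma~\ref{lem:series}, $\beta$ dies over the fraction field of $\widehat\sO_{Y,z}$. So its residue dies over the fraction field of $\widehat\sO_{Z_i,z}$, and is unramified at $z$. For the last assertion, the groups $\H^1(Z_i,\bbZ/p^r)$ are finite because the $Z_i$ are proper, and a class with zero residues extends to $Y$ by purity.
\end{proof}

\subsection{N\'eron's smoothening}\label{subsec:neron}
We use the following theorem \cite[\S3.6, Prop.~4]{BLR}. Let $R\to\widetilde R$ be an extension of discrete valuation rings with a common uniformiser and separable residue extension. Let $\frT$ be an $R$-scheme of finite type with smooth generic fibre. Then every $\widetilde R$-point of $\frT$ lifts along some morphism $\frT'\to\frT$ which is an isomorphism on generic fibres, with $\frT'$ smooth of finite type over $R$.

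\begin{lemma}\label{lem:neron}
Let $R$ and $\frT$ be as above, and let $\pi$ be a uniformiser of $R$. Let $R^*\supset R$ be a valuation ring with maximal ideal $\pi R^*$, whose residue field is separable over that of $R$. If $\frT(R^*)\neq\emptyset$, then some smooth $R$-scheme of finite type with non-empty special fibre maps to $\frT$. In particular $\frT(R^\sh)\neq\emptyset$.
\end{lemma}

\begin{proof}
Apply the theorem to the discrete valuation ring $\widetilde R=R^*/\bigcap_n\pi^nR^*$.
\end{proof}

For example, a class in $\H^1(K',A)$ which dies over the completion of $K_v^\sh$ is trivial at $v$.

\section{The divisible part and the $L$-function}\label{sec:div}

In this section we compare $\Shab$ with the Brauer group of a smooth projective variety, up to groups of finite exponent. We deduce Theorem~B(1).

\subsection{Comparison with a Brauer group}
Let $E=K(A^t)$, with the involution $\iota$ induced by $[-1]$. De Jong's equivariant alteration theorem \cite[Thm.~5.13, Cor.~5.15]{dJ97} provides:
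\begin{itemize}
\item a smooth projective connected $k$-scheme $\sY$ whose function field $F$ is a finite extension of $E$;
\item a finite group $G$ acting on $\sY$, which acts on $E$ through a surjection $\epsilon\colon G\to\{1,\iota\}=\{\pm1\}$, such that $F^{\ker\epsilon}/E$ is purely inseparable.
\end{itemize}
Put $E'=E\otimes_k\kb$ and $F'=F\otimes_k\kb$. A superscript $\epsilon$ denotes the subgroup on which $G$ acts by $\epsilon$, and a superscript $-$ the subgroup on which $\iota$ acts by $-1$. Choose a dense open $\sV\subset\sY$ on which the rational map to $\sA^t$ is defined. Let $y\in A^t(F)$ be the tautological point, and set
$$
\beta=\langle-,y\rangle\colon\H^1(K',A)\longrightarrow\Br(F')^\epsilon,\qquad\sH=\beta^{-1}(\Br(\Yb)).
$$

\begin{lemma}\label{lem:H}
The kernel of $\beta$ has finite exponent. For every prime $\ell$, the map $V_\ell\sH\to V_\ell\Br(\Yb)^\epsilon$ is an isomorphism.
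\end{lemma}

\begin{proof}
Let $\Br_1$ be the kernel of $\Br(A^t_{K'})\to\Br(A^t_{\overline K})$. The Picard scheme of $A^t$ is smooth, so $\Br_1$ is also the kernel of restriction to $K^\sep$ \cite[Thm.~5.2.5]{CTS21}. Hence $\Br_1=\Br(K')\oplus\H^1(K',\Pic_{A^t})$. The N\'eron--Severi group is free of finite rank, so $\H^1(K',A)\to\H^1(K',\Pic_{A^t})$ has finite kernel and cokernel. By \eqref{eq:HS}, the map $\langle-,\mathrm{id}\rangle$ therefore has finite kernel and gives
$$
V_\ell\Br_1=V_\ell\Br(K')\oplus V_\ell\H^1(K',A).
$$
The first assertion follows, since the kernel of $\Br(E')\to\Br(F')$ is killed by $[F:E]$.

The involution $\iota$ acts on the two summands by $+1$ and $-1$. It acts trivially on $V_\ell\Br(A^t_{\overline K})$. Indeed, this space is a quotient of $\H^2_\fppf(A^t_{\overline K},\bbQ_\ell(1))$, which embeds in $\bigwedge^2\H^1$ for $\ell$-adic or crystalline cohomology \cite[II.5.5]{Ill}. By left exactness, $V_\ell\Br(A^t_{K'})^-=V_\ell\H^1(K',A)$.

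Restriction $V_\ell\Br(E')^-\to V_\ell\Br(F')^\epsilon$ is bijective. For the Galois step this is the usual argument with corestriction. For the inseparable step it holds because Frobenius acts on Brauer groups as multiplication by $p$. The inverse is corestriction divided by $[F:E]$.

Corestriction maps $\Br(\Yb)$ into $\Br(A^t_{K'})$. To see this, let $\sO$ be a local ring of codimension one on $A^t_{K'}$. Its normalisation in $F'$ is finite and flat over $\sO$, and the spectrum of the normalisation maps to $\Yb$ by properness. Corestriction for finite flat maps \cite[\S3.8]{CTS21} thus sends $\Br(\Yb)$ into $\Br(\sO)$, and purity applies.

So each element of $V_\ell\Br(\Yb)^\epsilon$ is $\beta(x)$ for a unique $x\in V_\ell\H^1(K',A)$. By left exactness $x\in V_\ell\sH$.
\end{proof}

\begin{lemma}\label{lem:commensurable}
There is an integer $c\geqslant1$ with $c\,\Shab\subset\sH$ and $c\,\sH\subset\Shab$.
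\end{lemma}

\begin{proof}
The variety $A^t$ has good reduction along all but finitely many prime divisors of $\Yb$. So the first inclusion follows from Lemma~\ref{lem:local} and purity.

For the second, put $V=\sV\times_U\Spec K'$. This is a regular scheme which dominates $A^t_{K'}$. Take a general curve in $A^t_{\overline K}$ as in Lemma~\ref{lem:curve}, and a curve in $V_{\overline K}$ dominating it. After normalising and completing, we obtain a finite extension $K_2/K'$, a smooth projective geometrically connected curve $C/K_2$ with a rational point, and a rational map $C\dashrightarrow V$, such that $A_{K_2}\to\Jac(C)$ has finite kernel. Choose a homomorphism back whose composite with this map is an integer $c_1\geqslant1$. The rational map extends to morphisms $C\to\Yb$ and $C\to A^t$.

Let $x\in\sH$. The pull-backs of $\beta(x)\in\Br(\Yb)$ and of $\langle x,\mathrm{id}\rangle\in\Br(A^t_{K'})$ agree on $V$, because they agree generically. Hence they agree on $C$. Let $v$ be a discrete valuation of $K'$, and let $F_v$ be a compositum of $K_2$ with the completion of $K_v^\sh$. By Lemma~\ref{lem:artin}, our class dies on $C_{F_v}$. By \eqref{eq:HS}, $x$ dies in $\H^1(F_v,\Jac(C))$, so $c_1x$ dies in $\H^1(F_v,A)$. Thus $[K_2:K']!\,c_1x$ dies over the completion of $K_v^\sh$, and is trivial at $v$. The multiplier does not depend on $v$.
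\end{proof}

\begin{proposition}\label{prop:div}
For every prime $\ell$ there is a $\Gamma$-equivariant isomorphism
$$
V_\ell\Shab\cong\big(\H^2_\fppf(\Yb,\bbQ_\ell(1))\big/\NS(\Yb)\otimes\bbQ_\ell\big)^\epsilon,
$$
and this space carries a non-degenerate $\Gamma$-invariant symmetric form. The group $\Shab/\Shab_\dv$ has finite exponent.
\end{proposition}

\begin{proof}
The two lemmata give $V_\ell\Shab\cong V_\ell\Br(\Yb)^\epsilon$. The Kummer sequence identifies the latter with the stated quotient; for $\ell=p$ see \cite[II.(5.8.5)]{Ill}.

Let $\eta$ be a $G$-invariant ample class on $\sY$. The form $\mathrm{tr}(a\cup b\cup\eta^{\dim\sY-2})$ on $\H^2_\fppf(\Yb,\bbQ_\ell(1))$ is non-degenerate by the hard Lefschetz theorem \cite{Del,KM}. For $\ell=p$ we use that this space is a $\bbQ_p$-structure on the slope one part of crystalline cohomology \cite[II.5.5]{Ill}, and that this part is self-dual. The form is non-degenerate on $\NS(\Yb)\otimes\bbQ_\ell$ by the Hodge index theorem. So it is non-degenerate on the orthogonal complement, and on the $\epsilon$-part of the complement.

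The group $\Br(\Yb)/\Br(\Yb)_\dv$ is killed by some integer $e\geqslant1$. This is Gabber's theorem \cite{Gab} away from $p$; for the $p$-part see \cite[Thm.~A.1]{Sko}. Applying $\sum_g\epsilon(g)g$, we see that $e|G|$ multiplies $\Br(\Yb)^\epsilon$ into its divisible part. The map $c\beta\colon\Shab\to\Br(\Yb)^\epsilon$ is bijective on each $V_\ell$, so it is surjective on divisible parts. Its kernel has finite exponent, which proves the last assertion.
\end{proof}

\subsection{Frobenius eigenvalues}
We have $\sA(\Ub)=A(K')$ by Weil's extension theorem. So for $n$ prime to $p$, the Kummer sequence shows that $\H^1(\Ub,\sA)[n]$ is a finite subgroup of $\H^1(K',A)$. Moreover
\begin{equation}\label{eq:primetop}
\Shab[n]\subset\H^1(\Ub,\sA)[n]\qquad(p\nmid n).
\end{equation}
Indeed, a lift of $x\in\Shab[n]$ to $\H^1(K',A[n])$ is unramified along every prime divisor of $\Ub$, since the points of $\sA$ over a strictly Henselian ring form an $n$-divisible group. By purity of the branch locus, the lift lies in $\H^1(\Ub,\sA[n])$.

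\begin{proposition}\label{prop:L}
Formula \eqref{eq:L} and Theorem~B(1) hold. The polynomial $P$ lies in $\bbZ[1/p][t]$, and $\sigma$ is an integer.
\end{proposition}

\begin{proof}
Let $\ell\neq p$. The trace formula and Poincar\'e duality give
$$
\Phi_1(s)=\prod_j\det\big(1-t\gamma\mid\H^j(\Ub,V_\ell\sA)\big)^{(-1)^{j+1}}.
$$
By \cite{Del}, the $j$-th group has weights $\geqslant j-1$. The group for $j=0$ is $V_\ell B$. So the poles of $\Phi_1$ in $|t|\leqslant1$ are the zeros of $P_B(t)$, and its zeros there come from the part of weight $0$ of $\H^1(\Ub,V_\ell\sA)$. This gives \eqref{eq:L}, with $P$ the factor belonging to that part. Consider the exact sequence
$$
0\longrightarrow A(K')\otimes\bbQ_\ell\longrightarrow\H^1(\Ub,V_\ell\sA)\longrightarrow V_\ell\H^1(\Ub,\sA)\longrightarrow0.
$$
The first term has weight $0$. By \eqref{eq:primetop} the last term contains $V_\ell\Shab$, which has weight $0$ by Proposition~\ref{prop:div}. Since $V_\ell\Shab=V_\ell\sH$, the map $\beta$ embeds $V_\ell\H^1(\Ub,\sA)/V_\ell\Shab$ in $V_\ell\Br(\Vb)/V_\ell\Br(\Yb)$. This is a subquotient of $\H^3_{\Yb\smallsetminus\Vb}(\Yb,\bbQ_\ell(1))$, which has weights $\geqslant1$. Therefore
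$$
P(t)=\det(1-t\gamma\mid A(K')\otimes\bbQ)\cdot\det(1-t\gamma\mid V_\ell\Shab).
$$

By Katz and Messing \cite[Thm.~2]{KM}, the trace of an algebraic correspondence on $\H^2$ of $\sY$ is a rational number, and it is the same in $\ell$-adic and crystalline cohomology. Apply this to the composites of elements of $G$ with powers of Frobenius. It follows that the characteristic polynomial of Frobenius on the $\epsilon$-part of $\H^2$ is rational and independent of the theory. The $\epsilon$-part of $\NS(\Yb)\otimes\bbQ$ is a rational representation of a finite quotient of $\Gamma$. So $Q=\det(1-t\gamma\mid V_\ell\Shab)$ is rational and independent of $\ell\neq p$. It is $\ell$-integral for all $\ell\neq p$. Its roots have complex absolute value $1$, so they are permuted by inversion.

The eigenvalues of $\gamma^{-1}$ on $\H^2_\fppf(\Yb,\bbQ_p(1))$ are the numbers $\omega/q$, where $\omega$ runs through the crystalline Frobenius eigenvalues of slope one (\cite[II.5.5]{Ill}, \cite[\S5]{Mil86}). With Proposition~\ref{prop:div}, this gives the assertion about $V_p\Shab$. Finally, $\sigma=\sum(1-\mu)$, summed over the slopes $\mu<1$ of the isocrystal $\H^2_{\mathrm{cris}}(\sY)_\bbQ^\epsilon$ with multiplicity. This is an integer by the Dieudonn\'e--Manin classification.
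\end{proof}

\section{The unipotent part}\label{sec:unip}

The aim of this section is Theorem~B(2). Here only finite groups may be neglected, so isogenies and inseparable extensions have to be avoided.

\subsection{A model for a Jacobian containing $A$}

\begin{lemma}\label{lem:model}
Let $S$ be a normal projective model of $K$. There exist a finite separable extension $K_1/K$, a smooth projective geometrically connected curve $X/K_1$ with a rational point, a smooth projective $k$-scheme $\sX$ with function field $K_1(X)$, and a strict normal crossings divisor $Z\subset\sX$, such that:
\begin{enumerate}
\item $A_{K_1}$ is an abelian subvariety of $\Jac(X)$;
\item $\Jac(X)$ extends to an abelian scheme over $\sX\smallsetminus Z$;
\item the rational map $\sX\dashrightarrow S$ is a morphism, smooth on $\sX\smallsetminus Z$, and it factors through a generically finite morphism $f\colon\sX\to S\times\bbP^1$.
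\end{enumerate}
\end{lemma}

\begin{proof}
We work over $\kb$. The resulting data descend to a finite extension of $k$, and can then be regarded as data over $k$.

Take $X$ as in Lemma~\ref{lem:curve}. After a finite separable extension, $X$ has three rational points and a level structure of odd prime level different from $p$. It then defines a point of a projective scheme carrying a stable pointed curve \cite[2.24]{dJ96}. By \cite[Thm.~4.1]{dJ96} we obtain a generically \'etale alteration $T\to\overline S$, with $T$ smooth and projective, a strict normal crossings divisor $D\subset T$, and a stable pointed curve over $T$ extending $X$. We may arrange that, away from $D$, the alteration is \'etale and the curve is smooth.

By \cite[4.23--4.28]{dJ96}, a projective modification of this curve, which is an isomorphism over $T\smallsetminus D$, has smooth total space and makes the preimage of $D$ a strict normal crossings divisor. Finally, blow up the base locus of a general pencil of hyperplane sections, and add the exceptional divisor to the boundary. The base locus is transversal to all strata, so the boundary keeps strict normal crossings. The pencil defines the map to $\bbP^1$.
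\end{proof}

Fix such data and put $J=\Res_{K_1/K}\Jac(X)$. Then $A$ is an abelian subvariety of $J$. The map $J\to J/A$ has a section up to isogeny. So by the Lang--N\'eron theorem,
\begin{equation}\label{eq:finiteker}
\ker\big(\H^1(F,A)\to\H^1(F,J)\big)=\coker\big(J(F)\to(J/A)(F)\big)
\end{equation}
is finite for $F=K$ and $F=K'$.

For a field $F\supset K$ write $X_F=X\times_KF$, a curve over $K_1\otimes_KF$. Pairing with the Abel--Jacobi map at the rational point gives $\beta_X\colon\H^1(F,J)\to\Br(X_F)$. Smooth projective curves over separably closed fields have trivial Brauer group. So by \eqref{eq:HS} there is a decomposition
\begin{equation}\label{eq:curveBr}
\Br(X_F)=\Br(K_1\otimes_KF)\oplus\beta_X\H^1(F,J),
\end{equation}
and $\beta_X$ is injective. Let $\psi\colon\Br(X_F)\to\H^1(F,J)$ be the projection.

\subsection{Local conditions in families}
Let $W$ be an integral $\kb$-variety, and let $K'(W)$ be the function field of $W_{K'}$. A dense open subset of $W_{K'}$ contains all points of $W(\kb)$ outside a proper closed subset of $W$. So a scheme of finite type over $K'(W)$ has a specialisation over $K'$ at a \emph{general} $w\in W(\kb)$, meaning at all $w$ in some dense open subset.

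\begin{lemma}\label{lem:closed}
Let $A_0\subset J_{K'}$ be an abelian subvariety, possibly zero, and let $\sP$ be a finite set of discrete valuations of $K'$. Let $I\subset\H^1(K',J)$ be the image of the group of classes in $\H^1(K',A_0)$ which are trivial at all $v\in\sP$. Let $T$ be a $J$-torsor over $K'(W)$. If $[T_w]\in I$ for a Zariski dense set of $w$, then $[T_w]\in I$ for general $w$.
\end{lemma}

\begin{proof}
We may replace $W$ by any integral variety which is dominant and generically finite over it.

\emph{Step 1: reduction to torsors under $A_0$.}
The classes in $\H^1(K',A_0)$ lying over $[T_w]$ are those of the fibres of $T_w\to T_w/A_0$ over $K'$-points. The class of a fibre depends only on the $J(K')$-orbit of the point. Let $n$ kill $[T]$. Then there is a finite morphism $\nu\colon T/A_0\to J/A_0$ with $\nu(z+j)=\nu(z)+nj$ for $j\in J$. The image of $nJ(K')$ has finite index in $(J/A_0)(K')$. Let $Y\subset T/A_0$ be the reduced preimage under $\nu$ of a set of coset representatives. This is a finite $K'(W)$-scheme, and for general $w$ every orbit meets $Y_w(K')$.

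After replacing $W$ and reducing $Y$ again, we may assume that each point of $Y$ is geometrically integral over $\kb(W)$. Geometric integrality spreads out \cite[9.7.7]{EGA}. So for general $w$, a point of $Y$ of degree $d$ over $K'(W)$ specialises to a single point of degree $d$ over $K'$. Hence the $K'$-points of $Y_w$ are the specialisations of the finitely many rational points of $Y$. For one of these rational points, the fibre of $T$ over it is an $A_0$-torsor whose specialisation is trivial at $\sP$ for a dense set of $w$. We rename this fibre $T$.

It remains to show, for one valuation $v$, that if $T_w(K_v^\sh)\neq\emptyset$ for all $w$ in a dense set $\Sigma$, then the same holds for general $w$.

\emph{Step 2: an ultrapower.}
Ultraproducts were applied to approximation problems in \cite{BDLD}. What needs care here is separability. Let $R=\sO_v$, with uniformiser $\pi$ and residue field $\kappa$. For a field $\Omega\supset\kb$, let $R_\Omega$ be the localisation of $R\otimes_{\kb}\Omega$ at the prime ideal $(\pi)$. It is a discrete valuation ring with residue field $\kappa\Omega=\mathrm{Frac}(\kappa\otimes_{\kb}\Omega)$. Choose a projective model $\frT$ of $T$ over $R_{\kb(W)}$. For general $w$ it specialises to a projective $R$-model $\frT_w$ of $T_w$.

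Choose an ultrafilter on $\Sigma$ containing the traces of all dense open subsets of $W$. Let $\kb^*$, $R^*$ and $\kappa^*$ be the ultrapowers of $\kb$, $R^\sh$ and $\kappa^\sep$. Then $R^*$ is a valuation ring with maximal ideal $\pi R^*$ and residue field $\kappa^*$. Evaluation of functions embeds $\kb(W)$ in the algebraically closed field $\kb^*$. Let $\Omega\subset\kb^*$ be the perfect closure of $\kb(W)$.

Elements of $\kappa$ which are linearly independent over $\kb$ remain so over $\kb^*$. Thus $\kappa\otimes_{\kb}\Omega\to\kappa^*$ is injective, and we obtain a local homomorphism $R_\Omega\to R^*$. A $p$-basis of $\kappa$ generates $\kappa\Omega$ over $(\kappa\Omega)^p$, because $\Omega$ is perfect. It is $p$-independent in $\kappa^\sep$, hence in $\kappa^*$. So it is a $p$-basis of $\kappa\Omega$, and $\kappa^*/\kappa\Omega$ is separable by Mac Lane's criterion.

Points of $\frT_w(R^\sh)$ for $w\in\Sigma$ define a point of $\frT(R^*)$. By Lemma~\ref{lem:neron}, a smooth $R_\Omega$-scheme of finite type with non-empty special fibre maps to $\frT$. After replacing $W$ by a purely inseparable cover, this scheme and this map are defined over $R_{\kb(W)}$. For general $w$ they specialise to a smooth $R$-scheme with non-empty special fibre mapping to $\frT_w$. Such a scheme has an $R^\sh$-point.
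\end{proof}

\subsection{The algebraic structure}

\begin{proposition}\label{prop:unip}
For every $n\geqslant1$, the $\Gamma$-module $\Shab[n]$ has a dimension in the sense of the introduction.
\end{proposition}

\begin{proof}
By \eqref{eq:primetop} we may assume $n=p^r$. On perfect $k$-schemes, the \'etale sheaf associated with $W\mapsto\H^2_\fppf(\sX\times_kW,\mu_n)$ is represented by the perfection of a smooth commutative algebraic group $\mathbf G$ over $k$ with unipotent identity component (\cite[\S1]{Mil86}; see also \cite{BO}). In particular $\mathbf G(\kb)=\H^2_\fppf(\Xb,\mu_n)$. We write $\psi$ also for the $\Gamma$-equivariant composite
$$
\mathbf G(\kb)\twoheadrightarrow\Br(\Xb)[n]\longrightarrow\Br(X_{K'})\longrightarrow\H^1(K',J).
$$

Let $x\in\Sha(J/K')[n]$. By Lemma~\ref{lem:local}, applied to $\Jac(X)$, the class $\beta_X(x)$ lies in $\Br(\Xb\smallsetminus\overline Z)$ and is tame along $\overline Z$. By Proposition~\ref{prop:tame}, $\psi(\mathbf G(\kb))$ contains a subgroup of finite index of $\Sha(J/K')[n]$.

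We claim that $\psi^{-1}(I)$ is Zariski closed for every group $I$ as in Lemma~\ref{lem:closed}. Let $\mathbf G_1$ be the identity component of its closure, so that $\psi^{-1}(I)\cap\mathbf G_1(\kb)$ is dense in $\mathbf G_1$. By representability and a limit argument, there are an integral variety $W$, dominant and generically finite over $\mathbf G_1$, and a class $\xi\in\H^2_\fppf(\sX\times_kW,\mu_n)$, whose fibre $\xi_w$ at any $w\in W(\kb)$ is the image of $w$ in $\mathbf G(\kb)$. Decompose the image of $\xi$ in $\Br(X_{K'(W)})$ according to \eqref{eq:curveBr}, and let $T$ be a $J$-torsor representing the second component. The decomposition spreads out, so $[T_w]=\psi(\xi_w)$ for general $w$. By Lemma~\ref{lem:closed}, $\psi^{-1}(I)$ contains a dense open subset of $\mathbf G_1(\kb)$. Being a group, it contains $\mathbf G_1(\kb)$, and so it is closed.

Taking $A_0=0$ shows that $\ker\psi$ is closed. Next take $A_0=A_{K'}$ and let $\sP$ vary. Since the kernel \eqref{eq:finiteker} is finite, the intersection of the resulting groups $I$ is the image $I_\infty$ of $\Shab$ in $\Sha(J/K')$. So $\psi^{-1}(I_\infty)$ is closed too. Both subgroups are $\Gamma$-stable. Hence $\psi^{-1}(I_\infty)/\ker\psi$ is the group of $\kb$-points of a subquotient of $\mathbf G$ defined over $k$. It is a submodule of finite index in $I_\infty[n]$. Finally, $\Shab[n]\to I_\infty[n]$ has finite kernel and cokernel, again by \eqref{eq:finiteker}.
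\end{proof}

\begin{proof}[Proof of Theorem B(2)]
By Proposition~\ref{prop:div}, some $n$ kills $\Shab/\Shab_\dv$. Then $\Shab[n]\to\Shab/\Shab_\dv$ is surjective. Its kernel $\Shab_\dv[n]$ is finite, because each $V_\ell\Shab$ has finite dimension. Now apply Proposition~\ref{prop:unip}.
\end{proof}

\section{The obstruction of the BSD rank conjecture}\label{sec:rank}

We construct the map $\lambda$ and prove Theorem~A and Corollary~E. The use of heights to split off the Mordell--Weil group is due to Schneider \cite{Sch}. It was carried to higher dimension, for $\ell\neq p$, in \cite{Kel19,EKQ}.

\subsection{Selmer groups and the height pairing}
For $F=K$ or $K'$, let $\Sel(A/F)$ be the preimage of $\Sha(A/F)$ in $\varinjlim_n\H^1_\fppf(F,A[n])$. There is an exact sequence
\begin{equation}\label{eq:sel}
0\longrightarrow A(F)\otimes\QZ\longrightarrow\Sel(A/F)\longrightarrow\Sha(A/F)\longrightarrow0,
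\end{equation}
and $\Selb=\Sel(A/K')$. Since $\Gamma$ has cohomological dimension one, the Hochschild--Serre spectral sequence gives
\begin{equation}\label{eq:control}
0\longrightarrow\H^1(\Gamma,A(K')_\tor)\longrightarrow\Sel(A/K)\longrightarrow\Selb^\Gamma\longrightarrow0.
\end{equation}
By Lang's theorem, the first term is $\H^1$ of the finite module $A(K')_\tor/B(\kb)$, whose invariants are $A(K)_\tor/B(k)$. So it has order $|A(K)_\tor|/|B(k)|$.

\begin{proposition}\label{prop:lambda}
There is a natural $\Gamma$-equivariant map $\lambda\colon\Selb\to\Hom(M,\QZ)$ whose restriction to $A(K')\otimes\QZ$ is induced by the N\'eron--Tate pairing of $(S,\sL)$. The map $\ker\lambda\to\Shab$ has finite kernel and cokernel.
\end{proposition}

\begin{proof}
Embed $S$ by $\sL$. Take $m-1$ hyperplanes with indeterminate coefficients, and let $\Omega\supset\kb$ be an algebraic closure of the field generated by the coefficients. The hyperplanes cut out a curve $C\subset S_\Omega$. It misses every closed subset of $\overline S$ of codimension $\geqslant2$, and it is smooth and connected by Bertini's theorems. It dominates $\overline S$, and the pull-back to $C$ of a prime divisor of $\overline S$ has the same degree as that divisor. So $K'\subset\Omega(C)$, and the heights on $K'$ are the restrictions of the usual heights on $\Omega(C)$.

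Let $\sN$ and $\sN^t$ be the N\'eron models over $C$. By the N\'eron mapping property, $A^t(K')^0\subset\sN^{t,0}(C)$. The group $\H^1(C,\sN)$ consists of the classes in $\H^1(\Omega(C),A)$ which are trivial at all closed points. By the five lemma, $\H^0(C,\sN\otimes^{\mathbf L}\QZ)$ is its preimage in
$$
\H^0(\Omega(C),A\otimes^{\mathbf L}\QZ)=\varinjlim\nolimits_n\H^1_\fppf(\Omega(C),A[n]).
$$
So $\Selb$ maps to $\H^0(C,\sN\otimes^{\mathbf L}\QZ)$. Through the Poincar\'e biextension, a point $b\in A^t(K')^0$ gives a morphism $\sN\to\Gm[1]$. Since $\Br(C)=0$, we obtain
$$
\Selb\longrightarrow\H^1(C,\Gm\otimes^{\mathbf L}\QZ)=\Pic(C)\otimes\QZ\xrightarrow{\ \deg\ }\QZ.
$$
This map is additive in $b$. It is zero for $b\in A^t(K')_\dv$, because $\Selb$ is torsion. This defines $\lambda$. It is equivariant because each element of $\Gamma$ extends to an automorphism of $\Omega$ fixing the coefficients of the hyperplanes.

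On $A(K')\otimes\QZ$, the map is induced by the degree of the pull-back of the biextension along $(a,b)$. This integer is the N\'eron--Tate pairing of $a$ and $b$ \cite[Ch.~III]{MB}, up to a sign which we absorb in $\lambda$. That pairing is non-degenerate modulo torsion \cite[\S9]{Con}. So $\lambda$ restricted to $A(K')\otimes\QZ$ has finite kernel and cokernel, and the last assertion follows from \eqref{eq:sel}.
\end{proof}

\subsection{Finiteness and parity}

\begin{proof}[Proof of Theorem A]
The kernel of $\Sha(A/K)\to\Shab^\Gamma$ is $\H^1(\Gamma,A(K'))$, which is finite by the theorems of Lang and Lang--N\'eron. By Proposition~\ref{prop:lambda}, the map $(\ker\lambda)^\Gamma\to\Shab^\Gamma$ has finite cokernel. By \eqref{eq:control}, so does $\Sha(A/K)\to\Shab^\Gamma$. Also $(\Shab/\Shab_\dv)^\Gamma$ is finite, by Theorem~B(2) and \eqref{eq:herbrand}. Hence $\Sha(A/K)$ and $(\Shab_\dv)^\Gamma$ agree up to finite groups.

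It follows that $\Sha(A/K)[n]$ is finite for all $n$, and that $\rho_\ell=\dim(V_\ell\Shab)^\Gamma$. The number $1$ is a $p$-adic unit. So by Theorem~B(1), the generalised $1$-eigenspace of $\gamma$ on $V_\ell\Shab$ has dimension $\ord_{t=1}Q=\ran-\ralg$ for every $\ell$. The number of Jordan blocks of $\gamma$ on this space is $\rho_\ell$. This gives the inequality, and shows that (1) and (3) are equivalent.

By Proposition~\ref{prop:div}, $\gamma$ is an isometry of a non-degenerate symmetric form. So its Jordan blocks of each even size with eigenvalue $1$ occur an even number of times. This gives the congruence.

If (3) holds, every primary part of $(\Shab_\dv)^\Gamma$ is finite. For $\ell\neq p$ it has order $|Q(1)|_\ell^{-1}$, which is $1$ for almost all $\ell$. So (3) implies (2), and (2) implies (1).
\end{proof}

\begin{proof}[Proof of Corollary E]
By Theorem~C, proved in the next section, it suffices to verify the conditions of Theorem~A. If $\ran=0$, the inequality gives (3).

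In the second case, by Theorem~A it suffices to show that $\Sha(A/K)$ has finite exponent. This property is invariant under isogeny, and it descends from finite extensions of $K$. By \cite[Thm.~4.1]{dJ96} we may thus assume that $A=B_K$, and that $K$ has a smooth projective model $S$ with a rational point. Then $\ralg=\rk\Hom(\mathrm{Alb}_S,B)$, and $P$ is the polynomial $\det(1-t\gamma)$ on
$$
\H^1(\overline S,V_\ell B)=\Hom(V_\ell\mathrm{Alb}_S,V_\ell B)\qquad(\ell\neq p).
$$
Here $\gamma$ is semisimple, and its fixed space has dimension $\ralg$ by Tate's theorem \cite{Tate66}. So $\ralg=\ran$.
\end{proof}

\section{The BSD formula}\label{sec:formula}

This section proves Theorem~C. For a homomorphism $g$ with finite kernel and cokernel, put $z(g)=|\ker g|/|\coker g|$. If $z$ is defined for two of $g$, $g'$ and $g'g$, it is defined for the third, and $z(g'g)=z(g')z(g)$. For a $\Gamma$-module $N$, let $f_N\colon N^\Gamma\to N_\Gamma$ be induced by the identity. Put $P^*=\prod_{a_i\neq1}(1-a_i)$. This lies in $\bbZ[1/p]$. It is positive, since the $a_i$ lie on the unit circle and are permuted by complex conjugation.

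\begin{lemma}\label{lem:z}
If Conjecture B+S-D holds for $A/K$, then $z(f_{\Selb})$ is defined and equals $q^{u+\sigma}P^*$.
\end{lemma}

\begin{proof}
Let $\Delta=\Selb_\dv$. The kernel in \eqref{eq:sel} is divisible. So $V_\ell\Delta$ is an extension of $V_\ell\Shab$ by $A(K')\otimes\bbQ_\ell$, and $N=\Selb/\Delta$ equals $\Shab/\Shab_\dv$. Since $Q(1)\neq0$, the generalised $1$-eigenspace of $\gamma$ on $V_\ell\Delta$ is $A(K)\otimes\bbQ_\ell$, on which $\gamma$ is the identity. The Pontryagin dual of \cite[Lemma~z.4]{TateB} now gives
$$
z(f_{\Delta(\ell)})=\Big|\prod_{a\neq1}(1-a)\Big|_\ell^{-1},
$$
where $a$ runs through the eigenvalues of $\gamma$ on $V_\ell\Delta$. The map $f_{\Delta(\ell)}$ is surjective, as its cokernel is finite and divisible. So this number is the order of its kernel.

For $\ell\neq p$ the number is $|P^*|_\ell^{-1}$, by Theorem~B(1). For $\ell=p$, only the $a_i$ which are units occur. For the other $a_i$ we have $|1-a_i|_p=\max(1,|a_i|_p)$. So the number is $q^\sigma|P^*|_p^{-1}$. The product formula gives $z(f_\Delta)=q^\sigma P^*$.

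Now consider the exact sequence
$$
0\to\Delta^\Gamma\xrightarrow{\ i\ }\Selb^\Gamma\to N^\Gamma\to\Delta_\Gamma\xrightarrow{\ j\ }\Selb_\Gamma\to N_\Gamma\to0.
$$
By Theorem~B(2) and \eqref{eq:herbrand}, $z(j)/z(i)=|N^\Gamma|/|N_\Gamma|=q^u$. The lemma follows from $f_{\Selb}\circ i=j\circ f_\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $B'$ be the $K/k$-trace of $A^t$. It is isogenous to $B$, so $|B'(k)|=|B(k)|$. By Lang's theorem, $M^\Gamma=A^t(K)^0/B'(k)$. We also have $\Hom(M,\QZ)_\Gamma=\Hom(M^\Gamma,\QZ)$. Consider the composite
$$
h\colon A(K)\otimes\QZ\to\Sel(A/K)\to\Selb^\Gamma\xrightarrow{f_{\Selb}}\Selb_\Gamma\xrightarrow{\lambda_\Gamma}\Hom(M^\Gamma,\QZ).
$$
By Proposition~\ref{prop:lambda}, it is induced by the height pairing $A(K)\times M^\Gamma\to\bbZ$. So the order of its kernel is the absolute value $\Reg^0$ of the determinant of this pairing, and its cokernel is dual to $(M^\Gamma)_\tor$. Hence
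$$
z(h)=\frac{\Reg^0\cdot|B(k)|}{|A^t(K)^0_\tor|}=\frac{\Reg_\sL(A/K)\cdot[A^t(K):A^t(K)^0]\cdot|B(k)|}{|A^t(K)_\tor|}.
$$
By \eqref{eq:sel}, \eqref{eq:control} and Lemma~\ref{lem:z}, $z$ is defined for the first three factors of $h$. So it is defined for $\lambda_\Gamma$, and
$$
z(h)=\frac1{|\Sha(A/K)|}\cdot\frac{|A(K)_\tor|}{|B(k)|}\cdot q^{u+\sigma}P^*\cdot\delta_\sL(A/K).
$$
Since $P_B(1)=|B(k)|$ and $P_B(1/q)=q^{-\dim B}|B(k)|$, the limit in the theorem is $q^{\dim B}P^*/|B(k)|^2$. Comparing the two expressions for $z(h)$ gives the formula.

Passing to $Kk_n$ replaces $q$ by $q^n$ and $a_i$ by $a_i^n$. It changes neither $\dim B$, nor $u$, nor $\lambda$. In particular it does not change $\chi(A)$.

It remains to prove periodicity. Let $N=\ker\lambda$. By Proposition~\ref{prop:lambda}, $V_\ell N=V_\ell\Shab$ for all $\ell$, and $N/N_\dv$ has dimension $u$. Each finite quotient $\Gamma$-module of $N$ is a quotient of some $(N/N_\dv)_{\Gamma_n}$, and these groups have bounded order. So $N$ has a smallest $\Gamma$-submodule $N^\circ$ of finite index.

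Suppose that the conjecture holds over $Kk_n$. Then $\gamma^n-1$ is invertible on each $V_\ell N$, hence surjective on $N_\dv$. So $(\gamma^n-1)N^\circ$ has finite index in $N$, and it must equal $N^\circ$. Thus $\Selb_{\Gamma_n}=(\Selb/N^\circ)_{\Gamma_n}$, and $\delta_\sL(A/Kk_n)$ is the value of $z$ on the $\Gamma_n$-coinvariants of the map
$$
\Selb/N^\circ\longrightarrow\Hom(M,\QZ).
$$
This map has finite kernel and cokernel, and does not depend on $n$. The group $\Gamma$ acts on its source through a finite quotient, because the source is discrete and the image of $A(K')\otimes\QZ$ has finite index in it. It also acts on the target through a finite quotient. So the value of $z$ is periodic in $n$.
\end{proof}

\section{Tate--Shafarevich groups of normal models}\label{sec:models}

We finish with the proof of Theorem~D. A class in $\Sha_S(A)$ gives a Brauer class which may be wild along divisors contracted in $S$. We bound this ramification using the negativity of such divisors.

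\subsection{Swan conductors along exceptional divisors}
We recall what we need of Kato's theory (\cite[\S\S5--7]{Kato}; see also \cite[\S9]{KrM}). Let $\sX$ be smooth over $k$, and let $Z=\bigcup Z_i$ be a strict normal crossings divisor. A class $\beta\in\Br(\sX\smallsetminus Z)$ has a Swan conductor $\mathrm{sw}_i(\beta)\in\mathbb N$ along $Z_i$, which is zero exactly when $\beta$ is tame there. For an effective divisor $D=\sum n_iZ_i$, the classes with $\mathrm{sw}_i\leqslant n_i$ for all $i$ form a subgroup $\Br_D$. If $n_i>0$, the refined Swan conductor is an injective homomorphism
\begin{equation}\label{eq:rsw}
\Br_D/\Br_{D-Z_i}\longrightarrow\H^0\big(Z_i,\Omega^2_{\sX}(\log Z)(D)|_{Z_i}\big).
\end{equation}

\begin{lemma}\label{lem:swan}
Suppose that $\sX$ is projective and connected, and let $f$ be a generically finite morphism from $\sX$ onto a projective $k$-variety. Call $Z_i$ exceptional if $\dim f(Z_i)<\dim Z_i$. Then $\Br_0$ has finite index in the group of classes in $\Br(\sX\smallsetminus Z)$ which are tame along all non-exceptional $Z_i$.
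\end{lemma}

\begin{proof}
Let $Z_i$ be exceptional. Choose a curve through a geometric generic point of $Z_i$, inside a fibre of $f|_{Z_i}$, and normalise it. This gives a smooth projective curve $C_i$ over an algebraically closed extension of $k$, with a map $g_i\colon C_i\to Z_i$. The image of $g_i$ contains the generic point. So $g_i^*$ keeps non-zero sections of vector bundles on $Z_i$ non-zero, and an effective divisor on $\sX$ not containing $Z_i$ has degree $\geqslant0$ on $C_i$.

By Kodaira's lemma there is an effective divisor $E\sim f^*H_2-H_1$, with $H_1$ and $H_2$ ample. Then $\deg g_i^*E\leqslant-1$. In particular, each exceptional $Z_i$ occurs in $E$, with some multiplicity $e_i>0$.

Let $\beta$ be a class as in the statement, and suppose that $D=\sum\mathrm{sw}_i(\beta)Z_i$ is non-zero. Choose an exceptional $Z_i$ for which $\tau=\mathrm{sw}_i(\beta)/e_i$ is maximal. Then $\tau E-D$ is an effective $\bbQ$-divisor not containing $Z_i$. So $\deg g_i^*D\leqslant\tau\deg g_i^*E\leqslant-\tau$. By \eqref{eq:rsw}, $\beta$ gives a non-zero map
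$$
g_i^*\sO(-D)\longrightarrow g_i^*\Omega^2_\sX(\log Z).
$$
The source has degree $\geqslant\tau$, and the degrees of invertible subsheaves of the target are bounded above. So $\tau$ is bounded independently of $\beta$. Hence all our classes lie in a single group $\Br_{D_0}$. Since $k$ is finite, the targets in \eqref{eq:rsw} are finite, and so $\Br_{D_0}/\Br_0$ is finite.
\end{proof}

\begin{proposition}\label{prop:index}
For every normal projective model $S$, the group $\Sha(A/K)$ has finite index in $\Sha_S(A)$.
\end{proposition}

\begin{proof}
Take the data of Lemma~\ref{lem:model} for $S$. We first treat $J$. Let $x\in\Sha_S(J)$. A prime divisor of $\sX$ which is not contained in $Z$, or which is not exceptional for $f$, has image of codimension $\leqslant1$ in $S$. So $x$ is trivial along it. By Lemma~\ref{lem:local}, $\beta_X(x)$ lies in $\Br(\sX\smallsetminus Z)$ and is tame along the non-exceptional $Z_i$. By Lemma~\ref{lem:swan}, it is tame along all $Z_i$ when $x$ lies in a certain subgroup of finite index.

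For such $x$, consider the residues over $\kb$. Let $Z_i^\circ=Z_i\smallsetminus\bigcup_{j\neq i}Z_j$. By Proposition~\ref{prop:tame} at $p$, and by purity away from $p$, the residues lie in
$$
\H^1(\overline{Z_i},\bbQ_p/\bbZ_p)^\Gamma\oplus\bigoplus_{\ell\neq p}\H^1(\overline{Z_i^\circ},\bbQ_\ell/\bbZ_\ell)^\Gamma.
$$
This group is finite by Katz and Lang \cite[Thms.~1 and~2]{KL}. So $\beta_X(x)$ extends to $\Xb$ when $x$ lies in a smaller subgroup of finite index. For these $x$, Lemma~\ref{lem:artin} shows that $\beta_X(x)$ dies over the completion of every $K_v^\sh$. Since $\beta_X$ is injective over every field, $x\in\Sha(J/K)$. This proves the proposition for $J$.

By Theorem~A for $J$ and \eqref{eq:finiteker}, the group $\Sha_S(A)[n]$ is now finite for every $n$. As $\Sha_S(A)$ is torsion, $\Sha_S(A)/n$ is finite too. There is a homomorphism $J\to A$ restricting to a non-zero integer on $A$. So $\Sha_S(A)/\Sha(A/K)$ has finite exponent, and it is therefore finite.
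\end{proof}

\subsection{Divisorial valuations suffice}

\begin{proposition}\label{prop:divisorial}
A class in $\H^1(K,A)$ which is trivial at all divisorial valuations lies in $\Sha(A/K)$.
\end{proposition}

\begin{proof}
Let $v$ be a discrete valuation with uniformiser $\pi$, and let $R_0=k[\pi]_{(\pi)}$. Since $\pi\notin K^p$, the extension $K/k(\pi)$ is separable. So each finite subset $i\subset\sO_v$ lies in a finitely generated $R_0$-subalgebra of $\sO_v$ with fraction field $K$ and smooth generic fibre. (To invert an element $g$ on the generic fibre, adjoin $\pi^{v(g)}/g$.)

Apply the smoothening theorem of \S\ref{subsec:neron} to $R_0\to\sO_v$. It gives a local ring $R_i$ of a smooth $R_0$-scheme, which contains $i$, has fraction field $K$ and is dominated by $\sO_v$. Let $w_i$ be the $\pi$-adic valuation of $R_i$. It is divisorial.

Choose an ultrafilter on the set of all $i$ which contains $\{i:i\supset i_0\}$ for each $i_0$. Let $R^*$ be the ultraproduct of the rings $\sO_{w_i}^\sh$. It is a valuation ring containing $\sO_v$, with maximal ideal $\pi R^*$. Suppose that $g_1,\dots,g_e\in i$ have $p$-independent images in $k(v)$. Then $dg_1\wedge\dots\wedge dg_e$ is non-zero in $\Omega^e_{k(v)}$. So it is non-zero in the free module $\Omega^e_{R_i/(\pi)}$ over the domain $R_i/(\pi)$, and hence in $\Omega^e_{k(w_i)}$. Thus $p$-independence is preserved in the residue field of $R^*$, which is therefore separable over $k(v)$.

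Let $\frT$ be a projective $\sO_v$-model of a torsor representing our class. The torsor has a point over each $K_{w_i}^\sh$. These points give a point of $\frT(R^*)$, and Lemma~\ref{lem:neron} shows that the class is trivial at $v$.
\end{proof}

\begin{proof}[Proof of Theorem D]
The first assertion is Proposition~\ref{prop:index}. Fix one model $S$. By Proposition~\ref{prop:divisorial}, each of the finitely many non-zero elements of $\Sha_S(A)/\Sha(A/K)$ is non-trivial at some divisorial valuation. Let $S_0$ be a normal projective model dominating $S$ on which these finitely many valuations have centres of codimension one. Every normal projective model $S_1$ dominating $S_0$ has the same property, so $\Sha_{S_1}(A)=\Sha(A/K)$.
\end{proof}

\end{document}
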